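# The local Borg–Marchenko theorem without asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete proof, about a page long, of the local Borg–Marchenko theorem for locally integrable potentials. It uses neither transformation operators nor high-energy asymptotics of solutions, Green's functions or $m$-functions. These are replaced by one application of Gronwall's inequality to $\psi'+ik\psi$, where $\psi$ is the Weyl solution. The method also proves the theorem for matrix potentials.

## 1. The theorem and its known proofs

Let $0<b\le\infty$, and let $q$ be real and integrable on $[0,c]$ for every $c<b$. Let $H=-d^2/dx^2+q$ be self-adjoint in $L^2(0,b)$, with the Dirichlet condition at $0$ and, if one is needed, a self-adjoint boundary condition at $b$. For nonreal $z$, the *Weyl solution* $\psi$ is the nonzero solution of $-\psi''+q\psi=z\psi$ that is square integrable and satisfies the condition at $b$. It is unique up to a factor, and $m(z)=\psi'(0)/\psi(0)$.

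Consider two such operators, with data $q_j,b_j,m_j$ for $j=1,2$. Take $\operatorname{Im}\sqrt z>0$.

**Theorem 1.** *Let $0<a<\min(b_1,b_2)$ and $0<\vartheta<\pi$. Suppose that*
$$
m_1(z)-m_2(z)=O\big(e^{-2a\operatorname{Im}\sqrt z}\big)\qquad\text{as } z\to\infty,\ \arg z=\vartheta. \tag{1}
$$
*Then $q_1=q_2$ almost everywhere on $[0,a]$.*

Theorem 1.1 of Gesztesy and Simon [7] is the case $b_1=b_2=\infty$, $\pi/2<\vartheta<\pi$. Letting $a\to\infty$ gives the uniqueness theorem of Borg [3] and Marchenko [11].

### Earlier proofs

The local theorem is due to Simon [12] and, for general potentials, to Gesztesy and Simon [6]. Their shorter proof in [7] uses $m$-function asymptotics, a reduction to compactly supported potentials, transformation kernels, a lemma on finite Laplace transforms, and a Volterra equation.

The simplest proof known to me is Bennewitz's [2], which has become the standard one; see [8, §7] and [5, §4] for later versions. Let $\theta,\varphi$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$, and let $\psi=\theta+m\varphi$. The argument takes two asymptotic results as input. For fixed $x>0$, as $z\to\infty$ along nonreal rays:

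* **(A)** $\varphi(z,x)=\dfrac{e^{x\sqrt{-z}}}{2\sqrt{-z}}\,(1+o(1))$, where $\operatorname{Re}\sqrt{-z}>0$.
* **(B)** The diagonal Green's function $\varphi(z,x)\psi(z,x)$ tends to $0$.

Together with (1), these show that the entire function $\varphi_1\theta_2-\theta_1\varphi_2$ tends to zero along two rays. It therefore vanishes by the Phragmén–Lindelöf principle, and differentiation in $x$ gives $q_1=q_2$.

This deduction is short because the estimates are contained in (A) and (B). The usual proof of (B) writes $1/(\varphi\psi)=\varphi'/\varphi-\psi'/\psi$ and applies the high-energy asymptotics of $m$-functions. Those need their own proof; see [1], [10] or [13, Lemmas 9.18 and 9.19].

### What is new

I keep Bennewitz's idea of applying Phragmén–Lindelöf to a cross product of solutions and then using the Wronskian. The simplification is that **(A) and (B) are no longer needed**. They are neither cited nor reproved. Two changes make this possible.

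1. The decay of the Weyl solution follows directly from the sign of $\operatorname{Im}(\bar\psi\psi')$, by the two-sentence proof of Lemma 2. No lower bound on a growing solution and no Weyl disc is involved.
2. The pair $\theta,\varphi$ is replaced by a single solution $u(k,x)$, evaluated at $k=\pm\sqrt z$. The cross product is then odd in $k$, so it vanishes as soon as it is bounded. Crude upper bounds suffice, and no high-energy limit is computed.

For matrix potentials, the same changes remove the matrix transformation kernels and the asymptotic theory of [4], on which the proof in [7, §3] rests.

The objects used are classical. The sign condition and the Cayley transform of $\psi'/\psi$ underlie Atkinson's method for $m$-function asymptotics ([1]; see [6, §3] and [4, §3]). The functions $u$ and $r$ below are a Jost solution and the reflection coefficient of $q$ extended by zero to $x<0$.

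### Tools

Besides Gronwall's inequality and Liouville's theorem, we use the basic Phragmén–Lindelöf principle [9, §6.1]:

> If $F$ is entire, $|F(k)|\le Ce^{C|k|}$, and $F$ is bounded on the two sides of a sector of opening less than $\pi$, then $F$ is bounded in that sector.

The only property of the Weyl solution that we use is
$$
\operatorname{Im}(\bar\psi\psi')(x)=\operatorname{Im}z\int_x^b|\psi|^2\,dt\ \ge 0\qquad(\operatorname{Im}z>0). \tag{2}
$$
This is Green's identity: the two sides have the same derivative, and both tend to $0$ at $b$. To see that the left side does, multiply $\psi$ by a smooth cutoff vanishing near $0$. This gives $f\in\operatorname{dom}H$ with $f=\psi$ near $b$, and then $0=\operatorname{Im}\int_0^b\bar f\,Hf=-\lim_{x\to b}\operatorname{Im}(\bar\psi\psi')$.

## 2. The proof

Write $\|q\|=\int_0^a|q|$.

**Lemma 2.** *Let $\operatorname{Re}k>0$. Suppose that $-\psi''+q\psi=k^2\psi$ and $\operatorname{Im}(\bar\psi\psi')\ge0$ on $[0,a]$. Then $w=\psi'+ik\psi$ satisfies*
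$$
(\operatorname{Re}k)\,|\psi(x)|\ \le\ |w(x)|\ \le\ |w(0)|\,e^{\|q\|/\operatorname{Re}k}\,e^{-x\operatorname{Im}k},\qquad 0\le x\le a.
$$

*Proof.* The first inequality follows from
$$
|\psi||w|\ge\operatorname{Im}(\bar\psi w)=\operatorname{Im}(\bar\psi\psi')+(\operatorname{Re}k)|\psi|^2\ge(\operatorname{Re}k)|\psi|^2 .
$$
The differential equation says that $w'=ikw+q\psi$, so
$$
|(e^{-ikx}w)'|=|q\,e^{-ikx}\psi|\le\frac{|q|}{\operatorname{Re}k}\,|e^{-ikx}w|,
$$
and Gronwall's inequality gives the second. ∎

**Proof of Theorem 1.** Put $z=k^2$, and let $L=\{te^{i\vartheta/2}:t\ge t_0\}$ with $t_0\ge1$ large. On $L$ we have $\operatorname{Im}k>0$ and $\operatorname{Re}k=|k|\cos(\vartheta/2)>0$. Constants $C$ do not depend on $k$ or on $x\in[0,a]$.

*Step 1: one family of solutions.* For $k\in\mathbb C$, let $u_j(k,x)$ solve $-u''+q_ju=k^2u$ with $u(0)=1$ and $u'(0)=ik$. Equivalently,
$$
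u_j(k,x)=e^{ikx}+\int_0^x\frac{\sin k(x-t)}{k}\,q_j(t)\,u_j(k,t)\,dt .
$$
For $0\le s\le a$ we have $|k^{-1}\sin ks|\le ae^{s|\operatorname{Im}k|}$. So the $n$th term of the iteration series, which is entire in $k$, is bounded by $e^{x|\operatorname{Im}k|}(a\|q_j\|)^n/n!$. Hence $u_j$ is entire in $k$, and
$$
|u_j(k,x)|\le Ce^{x|\operatorname{Im}k|}\qquad(k\in\mathbb C). \tag{3}
$$

*Step 2: the Weyl solutions.* Let $k\in L$. By (2), $\operatorname{Im}m_j\ge0$, so $|m_j+ik|\ge\operatorname{Re}k$. We may therefore normalize $\psi_j$ by $\psi_j'(0)+ik\psi_j(0)=2ik$. Comparing Cauchy data at $0$ gives
$$
\psi_j(x)=u_j(k,x)+r_j\,u_j(-k,x),\qquad r_j=\frac{2ik}{m_j+ik}-1 .
$$
Lemma 2 and hypothesis (1) give, respectively,
$$
|\psi_j(x)|\le Ce^{-x\operatorname{Im}k},\qquad
|r_1-r_2|\le\frac{2|k|\,|m_1-m_2|}{(\operatorname{Re}k)^2}\le Ce^{-2a\operatorname{Im}k}. \tag{4}
$$

*Step 3: an odd bounded entire function.* Fix $x\in[0,a]$, omit it from the notation, and put
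$$
F(k)=u_1(k)\,u_2(-k)-u_1(-k)\,u_2(k).
$$
This function is odd and entire. By (3), $|F(k)|\le Ce^{2a|\operatorname{Im}k|}$, so $F$ is bounded on $\mathbb R$. On $L$,
$$
F(k)=\psi_1\,u_2(-k)-u_1(-k)\,\psi_2-(r_1-r_2)\,u_1(-k)\,u_2(-k),
$$
and each of the three terms is bounded, by (3) and (4).

The ray $\arg k=\vartheta/2$ cuts the upper half-plane into two sectors of opening less than $\pi$. By Phragmén–Lindelöf, $F$ is bounded in both. Being odd, it is bounded on $\mathbb C$, hence constant, hence zero.

*Step 4: set $k=1$.* Write $u_j=u_j(1,\cdot)$. Since $q_j$ is real, $u_j(-1,\cdot)=\bar u_j$. So Step 3 says that $u_1\bar u_2$ is real on $[0,a]$.

Constancy of the Wronskian gives $\operatorname{Im}(\bar u_ju_j')=1$, so $u_j$ has no zeros. Thus $u_2=cu_1$ for a real $C^1$ function $c$ with $c(0)=1$, and
$$
1=\operatorname{Im}(\bar u_2u_2')=c^2\operatorname{Im}(\bar u_1u_1')=c^2 .
$$
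Hence $u_1=u_2$. Subtracting the two differential equations gives $(q_1-q_2)u_1=0$, so $q_1=q_2$ almost everywhere on $[0,a]$. ∎

This completes the proof of the main theorem. The remaining sections derive the principal extensions given in [7].

## 3. Matrix potentials

Replace $q_j$ by Hermitian $n\times n$ matrix potentials $Q_j$ with locally integrable entries. Let $\Psi_j(z,x)$ be the matrix Weyl solution with $\Psi_j(z,0)=I$, and let $M_j(z)=\Psi_j'(z,0)$.

**Theorem 3** (cf. [7, Theorem 3.1]). *If $M_1-M_2$ satisfies (1) in norm, then $Q_1=Q_2$ almost everywhere on $[0,a]$.*

*Proof.* Green's identity, justified as for (2), now reads
$$
\Psi(\zeta,x)^*\Psi'(z,x)-\Psi'(\zeta,x)^*\Psi(z,x)=(z-\bar\zeta)\int_x^b\Psi(\zeta,t)^*\Psi(z,t)\,dt .
$$
Taking $\zeta=\bar z$ and $x=0$ gives $M(\bar z)^*=M(z)$. Taking $\zeta=z$ shows that, for $\psi=\Psi\xi$ with $0\ne\xi\in\mathbb C^n$, the quantity $\operatorname{Im}(\psi^*\psi')$ has the sign of $\operatorname{Im}z$.

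Lemma 2 and its proof hold for vectors, with $\psi^*$ in place of $\bar\psi$. They also hold, with $|\operatorname{Re}k|$ in place of $\operatorname{Re}k$, when $\operatorname{Re}k<0$ and $\operatorname{Im}(\psi^*\psi')\le0$: use $-\operatorname{Im}(\psi^*w)$ in the first line of the proof. So the lemma applies whenever $k\in L$ or $-\bar k\in L$. For such $k$, its first inequality at $x=0$ shows that $M_j(k^2)+ik$ has an inverse of norm at most $1/|\operatorname{Re}k|$.

Let $U_j(k,x)$ be the matrix solution with Cauchy data $(I,ikI)$. It is entire in $k$ and satisfies (3), by the same iteration. For $k\in L$ or $-\bar k\in L$, put
$$
R_j=2ik\,(M_j+ik)^{-1}-I,\qquad Y_j=\Psi_j\,(I+R_j)=U_j(k)+U_j(-k)R_j .
$$
As in Step 2, $\|Y_j\|\le Ce^{-x\operatorname{Im}k}$. On $L$ we also have
$$
R_1-R_2=2ik\,(M_1+ik)^{-1}(M_2-M_1)(M_2+ik)^{-1}=O(e^{-2a\operatorname{Im}k}).
$$

For a matrix function $A$, write $A^\sharp(k)=A(-\bar k)^*$. Then $R_j^\sharp=R_j$, so $Y_2^\sharp(k)=U_2^\sharp(k)+R_2U_2^\sharp(-k)$. The odd entire function
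$$
F(k)=U_1(k)\,U_2^\sharp(-k)-U_1(-k)\,U_2^\sharp(k)
$$
is $O(e^{2a|\operatorname{Im}k|})$ on $\mathbb C$. On $L$ it equals
$$
Y_1(k)\,U_2^\sharp(-k)-U_1(-k)\,Y_2^\sharp(k)-U_1(-k)(R_1-R_2)\,U_2^\sharp(-k),
$$
which is bounded. Applying Step 3 to each entry gives $F=0$ for every $x\in[0,a]$.

Now set $k=1$, and consider the following functions of $x$:
$$
X=\big(U_1(1),\,-U_1(-1)\big),\qquad Z=\begin{pmatrix}U_2^\sharp(-1)\\ U_2^\sharp(1)\end{pmatrix}.
$$
They satisfy $X''=(Q_1-I)X$, $Z''=Z(Q_2-I)$ and $XZ=0$. Differentiating $XZ=0$ twice gives $X'Z'=0$. Hence $(X'Z)'=0$, and the Cauchy data give $X'Z=2iI=-XZ'$. Finally, almost everywhere on $[0,a]$,
$$
0=(X'Z')'=(Q_1-I)XZ'+X'Z(Q_2-I)=2i\,(Q_2-Q_1).\qquad∎
$$

## 4. Other boundary conditions and the whole line

We return to scalar potentials. Theorem 1 already allows finite intervals and any self-adjoint conditions at $b_1,b_2$. It also remains true with an extra factor $|z|$ on the right of (1), since it can then be applied to every $a'<a$.

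The two reductions below follow [7, Remark 2.9 and Theorem 2.11]. They need the size of $m$, which was not used above and which also follows from Lemma 2.

With $\psi$ and $r$ as in Step 2, put $v=\psi'-ik\psi=w-2ik\psi$. Then $(e^{ikx}v)'=e^{ikx}q\psi$ and $v(0)=-2ikr$. Lemma 2 gives $|v(a)|\le C|k|e^{-a\operatorname{Im}k}$. So, on $L$,
$$
2ikr=\int_0^ae^{ikx}q\psi\,dx-e^{ika}v(a)=O(1),
$$
and therefore
$$
m=ik\,\frac{1-r}{1+r}=ik+O(1). \tag{5}
$$

**General conditions at $0$.** For $\alpha\in[0,\pi)$, the condition $g'(0)\sin\alpha+g(0)\cos\alpha=0$ has the Weyl function
$$
m_\alpha=\frac{m\cos\alpha-\sin\alpha}{\cos\alpha+m\sin\alpha}.
$$
Suppose that $m_{1,\alpha_1}-m_{2,\alpha_2}$ satisfies (1). By (5), $m_\alpha\to\cot\alpha$ along the ray, where $\cot0=\infty$. So $\alpha_1=\alpha_2=:\alpha$, and
$$
m_1-m_2=(\cos\alpha+m_1\sin\alpha)(\cos\alpha+m_2\sin\alpha)(m_{1,\alpha}-m_{2,\alpha})=O\big(|z|e^{-2a\operatorname{Im}k}\big).
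$$
Hence $q_1=q_2$ almost everywhere on $[0,a]$.

**The whole line.** Let $m_\pm$ be the logarithmic derivatives at $0$ of the Weyl solutions at $\pm\infty$. The first row of the $2\times2$ Weyl matrix $\mathcal M$ is
$$
\mathcal M_{11}=\frac1{m_--m_+},\qquad \mathcal M_{12}=\frac{m_-+m_+}{2(m_--m_+)},
$$
so $m_\pm=(2\mathcal M_{12}\mp1)/(2\mathcal M_{11})$. By (5) and reflection, $m_\pm=\pm ik+O(1)$. Thus $1/\mathcal M_{11}=O(|k|)$ and $\mathcal M_{12}=O(1)$.

If the difference of two Weyl matrices satisfies (1), it follows that $m_{1,\pm}-m_{2,\pm}=O(|z|e^{-2a\operatorname{Im}k})$. Applying Theorem 1 on each half-line gives $q_1=q_2$ almost everywhere on $[-a,a]$.
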